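\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\Yr}{Y_{\mathrm{reg}}}
\newcommand{\Ys}{Y_{\mathrm{sing}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}

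\begin{document}

\title{Lines on singular contact Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective contact variety of dimension $2n+1$ with rational
singularities and ample contact line bundle. We prove that $X$ is a finite
quotient of an adjoint variety, or else a general point of $X$ lies on a
contact line that meets the singular locus twice.

It follows that $X$ is smooth and homogeneous as soon as its singular locus has
dimension less than $n$. Kebekus' description of the lines through a point as
a cone over a smooth irreducible base, and the recent classification of contact
Fano manifolds, therefore hold with this bound in place of smoothness. The
bound is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Contact Fano manifolds arose as twistor spaces in quaternionic geometry, and
rational curves have been the main tool in their study. For such a manifold
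with $b_2=1$, other than a projective space, the main theorem of Kebekus
\cite{Keb05} states that the contact lines through a general point form a cone
over a smooth irreducible base. The proof of irreducibility had a gap
\cite[Rem.~3.2]{Buc10}. The whole statement now follows from the theorem of
OpenAI \cite{OAI26} that every contact Fano manifold is homogeneous; see also
Hu--Liu--Wan \cite{HLW26a,HLW26b} and Fu \cite{Fu26}.

Singular contact Fano varieties are much more plentiful. They include the
normalizations of all projectivized nilpotent orbit closures, and Kwon
\cite{Kwo26} has shown that lines can behave quite differently there. This
paper determines how small the singular locus can be, and hence how much
smoothness the theorems above really need.

\subsection{Setup and statement of the main result}

We work over $\C$. Following \'Smiech \cite{Smi22}, a \emph{contact Fano
variety} is a normal projective variety $X$ of dimension $2n+1$ with rational
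singularities, together with an ample line bundle $L$ and a contact form
$\theta\in H^0(\Xr,\Omega^1\otimes L)$. We always assume $n\ge1$. The smooth
examples are the \emph{adjoint varieties} $X_\g\subset\P(\g)$, the
projectivized minimal nilpotent orbits of the simple Lie algebras.

A \emph{contact line} is a rational curve $\ell\subset X$ with $L\cdot\ell=1$.
We say that $X$ is \emph{covered by secant lines} if a general point of $X$
lies on a contact line that meets $\Sing X$ in at least two distinct points.

\begin{thm}\label{thm:main}
Every contact Fano variety $X$ has at least one of the following properties.
\begin{enumerate}
\item $X$ is covered by secant lines.
\item $X\cong X_\g/\Gamma$, where $\Gamma$ is a finite group of contact
automorphisms of an adjoint variety, and $X_\g\to X$ is \'etale over $\Xr$.
\end{enumerate}
\end{thm}

No assumption is made on the type of the singularities, on factoriality or on
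the Picard number. The main consequence is the following.

\begin{thm}\label{thm:bound}
Let $X$ be a contact Fano variety of dimension $2n+1$.
\begin{enumerate}
\item If $\dim\Sing X<n$, then $X$ is smooth and is an adjoint variety.
\item If $\dim\Sing X=n$, then $\Sing X$ has $n$-dimensional components $W$,
$W'$, possibly equal, such that a general pair of points in $W\times W'$ is
joined by a contact line, and these lines sweep out a dense subset of $X$.
\end{enumerate}
\end{thm}

For comparison, Campana and Flenner proved that contact singularities are never
isolated \cite[Thm.~3.5]{CF02}, and the components of $\Sing X$ have odd
dimension by Kaledin's stratification \cite{Kal06}, \cite[Thm.~2.6]{Smi22}.
Those results are local. Theorem~\ref{thm:bound} is global, since locally the
singular locus can be a curve for every $n$.

\subsubsection{The cone of lines}

The theorem of \cite{Keb05} extends as follows.

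\begin{cor}\label{cor:cone}
Let $X\not\cong\P^{2n+1}$ be a contact Fano variety of dimension $2n+1$ with
$b_2(X)=1$ and $\dim\Sing X<n$, and let $x\in X$ be any point. The contact
lines through $x$ are smooth, have pairwise distinct tangents at $x$ and meet
only at $x$. They form an irreducible family, and their union is a projective
cone over a smooth irreducible base.
\end{cor}

\subsubsection{Optimality}

The bound on $\Sing X$ cannot be relaxed.

\begin{example}\label{ex:join}
Let $X\subset\P(\g_1\oplus\g_2)$ be the join of two adjoint varieties of
dimensions $d_1$ and $d_2$. Its affine cone is the product of two minimal orbit
closures. Thus $X$ is a contact Fano variety with $b_2=1$ and $2n=d_1+d_2$, and
$\Sing X=X_{\g_1}\sqcup X_{\g_2}$. Every odd number occurs as $d_i$. So
$\dim\Sing X=n$ occurs for every odd $n$, and $\dim\Sing X=n+1$ occurs for every
even $n$.

If both factors have type $G_2$, the lines through a general point sweep out
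the join of two cones over twisted cubics. This join has non-isolated
singularities, so Corollary~\ref{cor:cone} fails when $\dim\Sing X=n$.
\end{example}

The examples suggest a stronger statement, which we do not prove.

\begin{question}
Is every contact Fano variety a finite cover of a projectivized nilpotent orbit
closure?
\end{question}

We also do not classify the varieties in Theorem~\ref{thm:bound}(2) up to
isomorphism.

\subsection{Outline of this paper}

Section~\ref{sec:facts} collects known facts. One of them, Xu's theorem on
rational curves in the smooth locus of a Fano variety, is taken from a recent
preprint. The classification of contact Fano manifolds is not used.

The main difficulty is the lack of a deformation theory for curves through
singular points. We replace it by an upper bound for the dimension of a family
of curves, proved in Section~\ref{sec:dim} from the symplectic form alone, and
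study the families that attain this bound. Section~\ref{sec:break} describes
their degenerations. Section~\ref{sec:split} contains the central step, a
version of Mori's bend-and-break in which a function of negative weight forces
a line to split off with a singular node.

Section~\ref{sec:conics} treats the remaining case, in which this does not
happen. There we follow the strategy of \cite{OAI26,HLW26a,Fu26}, which has its
roots in Wi\'sniewski's work on conics \cite{Wis00}. The two-point function on
conics, the cancellation of its pole at a smooth node and its descent along
lines, after Hwang \cite{Hwa07}, all come from these sources. We give complete
proofs in the form needed for singular varieties. The main results are deduced
in Section~\ref{sec:proofs}.

\section{Known facts}\label{sec:facts}

\subsection{The symplectic cone}

Put $R_k=H^0(X,L^k)$, $R=\bigoplus_{k\ge0}R_k$ and $Y=\Spec R$. The group
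$\C^*$ acts on $Y$, with weight $k$ on $R_k$, and $Y\setminus0\to X$ is a
$\C^*$-bundle. Let $\Yr$ be the preimage of $\Xr$ and let $\Ys=Y\setminus\Yr$.
Then $\dim Y=2n+2$ and $\dim\Ys\le2n$.

The form $\theta$ corresponds to a $1$-form $\lambda$ of weight one on $\Yr$
which vanishes on the Euler field, and $\omega=d\lambda$ is symplectic. The
tangent bundle of $\Yr$ descends to the Atiyah bundle $\mathcal T$ of $L$ on
$\Xr$, an extension of the tangent bundle by $\O$. Since $-K_X=(n+1)L$, the
variety $X$ is Fano with Gorenstein canonical singularities. In particular
$Y\setminus0$ is klt.

\begin{fact}[{\cite[Thm.~5.2]{Keb13}}]\label{fact:pull}
For every morphism $g:S\to Y\setminus0$ from a smooth variety there is a
regular $1$-form $g^*\lambda$ on $S$, even if $g(S)\subset\Ys$. It is the usual
pull-back on $g^{-1}(\Yr)$, and it is functorial in $S$. One has
$(a\cdot g)^*\lambda=a\cdot g^*\lambda$ for every invertible function $a$ on
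$S$.
\end{fact}

The last assertion is functoriality for the action map of $\C^*$.

\begin{defn}
Let $V\ne0$ be an irreducible closed cone in $Y$, and let $\lambda_V$ be the
pull-back of $\lambda$ to the smooth locus of $V\setminus0$. We write $2k(V)$
for the generic rank of $d\lambda_V$, and $\nu(V)=\dim V-2k(V)$.
\end{defn}

\subsection{Very free curves}

\begin{fact}[{\cite[Thm.~1.1]{Xu26}, \cite[\S5]{JLR26}}]\label{fact:free}
If $X$ is a klt Fano variety, there is a morphism $f:\P^1\to\Xr$ such that
$f^*T_{\Xr}$ is ample.
\end{fact}

Xu proves the existence of free rational curves in the smooth locus of every
klt Fano variety. The passage to very free curves is explained in both
references.

\subsection{Quasi-maps}

A \emph{quasi-map of degree $d$} is a morphism $F:\C^2\to Y$ with
$F(cs,ct)=c^d\cdot F(s,t)$. Its \emph{start} is $F(1,0)$ and its \emph{end} is
$F(0,1)$. Quasi-maps of degree $d$ form an affine algebraic set $Q_d$ with an
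action of $\GL_2$. As coordinates we use the coefficients of the binary forms
$\varphi\circ F$, where $\varphi$ runs through a fixed finite set of homogeneous
generators of $R$.

A non-zero $F$ induces a morphism $f:\P^1\to X$. Since $L$ is an ample line
bundle, $F=p\cdot\hat f$, where $\hat f:\C^2\setminus0\to Y\setminus0$ is a
homogeneous lift of $f$ and $p$ is a binary form of degree $d-\deg f^*L$. The
zeros of $p$ are the \emph{base points} of $F$. In particular, a quasi-map with
start $0$ is divisible by $t$. It also follows that
\begin{equation}\label{eq:finite}
Q_1\to Y\times Y,\qquad F\mapsto\bigl(F(1,0),F(0,1)\bigr)
\end{equation}
is finite, because it is a graded morphism whose zero fibre is a point.

Let $T\subset Q_d$ be irreducible and non-zero. After shrinking $T$, we may
assume that it is smooth and that the factorization $F=p\cdot\hat f$ holds over
$T$. By Fact~\ref{fact:pull}, the universal quasi-map pulls $\lambda$ back to
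the regular form $p\cdot\hat f^*\lambda$ on $T\times(\C^2\setminus0)$. This form
is homogeneous of degree $d$ and vanishes on $s\partial_s+t\partial_t$. Hence
\begin{equation}\label{eq:form}
F^*\lambda=\sum_{i=0}^d s^{d-i}t^i\alpha_i+q(s,t)\,(s\,dt-t\,ds).
\end{equation}
Here the $\alpha_i$ are $1$-forms on $T$, and $q$ is a binary form of degree
$d-2$ whose coefficients are functions on $T$. We put $q_0=q(1,0)$. If the
start and end are non-zero, then $\alpha_0$ and $\alpha_d$ are the pull-backs
of $\lambda$ by the start and end maps. The coefficients of $q$ can be read off
from the Taylor expansion of $F(s,1)$ at $s=0$. They are therefore regular on
the set of all quasi-maps with end in $\Yr$.

For a tangent vector $u$ of $T$, let $F_u$ be the corresponding variation of
$F$. Wherever $F$ takes values in $\Yr$, formula \eqref{eq:form} and its
exterior derivative give
\begin{align}
\lambda(F_u)&=\sum s^{d-i}t^i\alpha_i(u),\qquad
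\omega(F_u,F_v)=\sum s^{d-i}t^i\,d\alpha_i(u,v),\label{eq:uv}\\
\omega(\partial_tF,F_u)(1,t)&=\sum i\,t^{i-1}\alpha_i(u)-dq(1,t)(u),
\label{eq:dt}\\
\omega(\partial_sF,F_u)(s,1)&=\sum(d-i)s^{d-i-1}\alpha_i(u)+dq(s,1)(u).
\label{eq:ds}
\end{align}
The next lemma goes back to \cite{Keb01}; see \cite{Kwo26} for nilpotent orbit
closures.

\begin{lem}\label{lem:isotropic}
Let $T\subset Q_1$ be an irreducible variety of quasi-maps with a fixed end
$x\in\Yr$. Then $\alpha_0=0$ and $\dim T\le n+1$.
\end{lem}

\begin{proof}
We have $q=0$, $\alpha_1=0$ and $F_u(0,1)=0$. So $\alpha_0=0$ by
\eqref{eq:ds}. For general $a$, the map $F\mapsto F(a,1)$ is quasi-finite by
\eqref{eq:finite}, and its image meets $\Yr$ and is isotropic.
\end{proof}

\section{Maximal families}\label{sec:dim}

\begin{defn}
A \emph{family} is an irreducible closed subvariety $T\subset Q_d$, $d\ge1$,
which is stable under the diagonal torus of $\GL_2$ and whose general member
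has non-zero start and end. Its \emph{start variety} is the closure of the set
of starts. The family is \emph{dominating} if its ends are dense in $Y$. It is
\emph{very free} if $F\mapsto(F(0,1),F(1,1))$ is a dominant map to $Y\times Y$.
\end{defn}

\begin{prop}\label{prop:dim}
An irreducible subvariety $T\subset Q_d$ whose ends are dense in $Y$ has
dimension at most $(n+1)(d+2)$. If $T$ is a dominating family with start
variety $V$, then
\[
\dim T\le(n+1)(d+1)+k(V).
\]
\end{prop}

\begin{proof}
Let $F\in T$ be general and let $K$ be the tangent space of $T$ at $F$. For
$u\in K$, the variation $F_u$ is a rational section of $f^*\mathcal T$, which
is non-zero if $u\ne0$. Let $\E$ be the $\O_{\P^1}$-module generated by these
sections. It is a globally generated vector bundle with $K\subset H^0(\E)$. Its
rank is $2n+2$, because the end map is submersive at $F$. Thus
\[
\dim T\le h^0(\E)=\deg\E+2n+2.
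\]
By \eqref{eq:uv}, $\omega$ induces a generically non-degenerate form
$\bigwedge^2\E\to\O(d)$. Its Pfaffian is a non-zero section of
$(\det\E)^\vee\otimes\O((n+1)d)$. This gives the first bound.

The fibre of $\E$ at $(1:0)$ is a quotient of $K$, and the form on it is
induced by $d\alpha_0$. In the second situation this form has rank $2k(V)$. The
Pfaffian then vanishes at $(1:0)$ to order at least $n+1-k(V)$, which gives the
second bound.
\end{proof}

\begin{defn}
A dominating family $T$ with start variety $V$ is \emph{maximal} if $\nu(V)=0$
and $\dim T=(n+1)(d+1)+k(V)$.
\end{defn}

\begin{lem}\label{lem:maximal}
Let $T$ be a maximal family with start variety $V$.
\begin{enumerate}
\item A general member of $T$ has no base points.
\item If $T$ is very free, then the start and end define a dominant map
$T\to V\times Y$, and $q_0$ does not vanish identically on $T$.
\end{enumerate}
\end{lem}

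\begin{proof}
If a general member has a base point, it has the form $(s+at)F'$ with
$F'\in Q_{d-1}$. Proposition~\ref{prop:dim}, whose bounds are trivial in degree
zero, gives $\dim T\le(n+1)d+k(V)+1$. This contradicts maximality.

For (2), we keep the notation of the preceding proof. Maximality gives
$K=H^0(\E)$. As $T$ is very free, $\E$ is ample. So $K$ is spanned by the
vectors $su$ and $tu$ with $u\in H^0(\E(-1))$, and
\begin{equation}\label{eq:shift}
s\,F_{tu}=t\,F_{su}.
\end{equation}
The differential of the start map therefore kills all $tu$, and that of the end
map kills all $su$. Both maps are submersive at $F$, onto $V$ and $Y$
respectively. Hence so is their product.

By \eqref{eq:shift}, the polynomial \eqref{eq:dt} for the vector $tu$ is
divisible by $t$, so $dq_0(tu)=\alpha_1(tu)$. By \eqref{eq:shift} and
\eqref{eq:uv}, $\alpha_1(tu)=\alpha_0(su)$. Now $\lambda_V\ne0$, because
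$d\lambda_V$ is non-degenerate, and the vectors $su$ surject onto the tangent
space of $V$. Thus $dq_0\ne0$.
\end{proof}

\begin{lem}\label{lem:T0}
There is a very free maximal family $T_0$ with start variety $Y$.
\end{lem}

\begin{proof}
Take $f$ as in Fact~\ref{fact:free} and put $e=\deg f^*L$. The extension
$f^*\mathcal T$ of $f^*T_{\Xr}$ by $\O$ does not split, because its class
restricts to $c_1(f^*L)\ne0$ on $T_{\P^1}$. So $f^*\mathcal T$ is ample, of
degree $(n+1)e$. The deformations of a lift of $f$ are unobstructed, and they
form a very free family of dimension $h^0(f^*\mathcal T)=(n+1)(e+2)$.
\end{proof}

\section{Degenerations}\label{sec:break}

\subsection{Limits of quasi-maps}

A \emph{chain} from $w$ to $z$ is a sequence of quasi-maps of positive degrees
with non-zero starts and ends, such that the first starts at $w$, each of the
others starts at the end of its predecessor, and the last ends at $z$.

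\begin{lem}\label{lem:break}
Let $F_i\in Q_d$ converge to $t^jG$, where $j\ge1$ and $z=G(1,0)\ne0$. Assume
that $F_i(1,0)=\varepsilon_i\cdot w_i$ with $\varepsilon_i\in\C^*$ and
$w_i\to w\ne0$. Then there is a chain of total degree $j$ from $w$ to $z$.

If $j=1$ and $z\in\Yr$, then $q_0(F_i)=O(\varepsilon_i)$ along a subsequence.
\end{lem}

\begin{proof}
For each generator $\varphi\in R_k$ write
$\varphi(F_i(1,t))=\sum_l c_{\varphi,l}t^l$, where the coefficients depend on
$i$. Put
\[
\delta_i=\max_{\varphi,\ l<jk}|c_{\varphi,l}|^{1/(jk-l)}.
\]
Then $\delta_i>0$ and $\delta_i\to0$. The quasi-maps
$\delta_i^{-j}\cdot F_i(s,\delta_it)$ have coefficients
$c_{\varphi,l}\delta_i^{l-jk}$. For $l<jk$ these have maximum modulus one. For
$l=jk$ they tend to $\varphi(z)$, and for $l>jk$ they tend to zero. A
subsequence therefore converges to $s^{d-j}H$, where $H\in Q_j$ has end $z$ and
$H\ne t^jz$.

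Write $H=t^{j'}H'$ with $H'(1,0)\ne0$, so that $j'<j$. If $j'=0$, then
$\varepsilon_i\delta_i^{-j}$ has a non-zero limit, and $H$ starts at $w$ after
rescaling $s$. If $j'>0$, induction on $j$, applied to the rescaled sequence,
gives a chain of degree $j'$ from $w$ to $H'(1,0)$. We append $H'$ to it.

Now let $j=1$ and $z\in\Yr$. Then $j'=0$, so $\delta_i=O(\varepsilon_i)$. The
estimates for the coefficients show that, for fixed small $\eta$ and large $i$,
the map $\gamma_i(t)=t^{-1}\cdot F_i(1,t)$ sends the annulus
$\delta_i/\eta\le|t|\le\eta$ into a small coordinate ball about $z$. By
\eqref{eq:form}, $\gamma_i^*\lambda=q(1,t)\,dt/t$. So $q_0(F_i)$ is the residue
of $\gamma_i^*\lambda$ on this annulus.

In coordinates, $\gamma_i^*\lambda$ is a finite sum of terms $a\,db$, where $a$
and $b$ are uniformly bounded holomorphic functions on the annulus. In terms of
Laurent coefficients, the residue of $a\,db$ is $\sum_{l\ne0}l\,a_{-l}b_l$.
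Cauchy's estimates give $a_{-l}b_l=O((\delta_i/\eta^2)^{|l|})$, uniformly in
$l$. Hence $q_0(F_i)=O(\delta_i)$.
\end{proof}

When $j=1$ and neither $G$ nor $H$ has base points, the proof also shows that
the curves of the $F_i$ converge, as cycles, to the sum of the curves of $G$
and $H$.

\subsection{Pairs of lines}

Let $\mathcal L\subset Q_1\times Q_1$ be the set of pairs with a common
non-zero start, which we call the \emph{node}. A three-dimensional torus acts
on $\mathcal L$ by rescaling the node and the two ends.

\begin{lem}\label{lem:pairs}
Let $\mathcal C\subset\mathcal L$ be irreducible, closed and torus-stable, and
let $D\subset Y\times Y$ be the closure of the set of its pairs of ends. Assume
that $D$ has codimension at most one. Then $D$ is a divisor that dominates both
factors, and the two projections of $\mathcal C$ are dense in maximal families
$T_1,T_2\subset Q_1$.
\end{lem}

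\begin{proof}
Let $T_1,T_2$ be the closures of the projections, let $V$ be their common start
variety, and write $k=k(V)$, $\nu=\nu(V)$. Rescaling the node does not change
the ends, so
\[
4n+4\le\dim D+1\le\dim\mathcal C\le\dim T_1+\dim T_2-(2k+\nu).
\]
One of the two families is dominating, say $T_1$. By
Proposition~\ref{prop:dim}, $\dim T_1\le2n+2+k$.

Suppose that $T_2$ is not dominating. Its ends then sweep out a divisor, whose
general point lies in $\Yr$. By \eqref{eq:finite} and
Lemma~\ref{lem:isotropic}, a general fibre of the end map is finite over an
isotropic subvariety through a general point of $V$. Hence
$\dim T_2\le2n+1+k+\nu$, which violates the displayed inequality.

So $T_2$ is dominating and $\dim T_2\le2n+2+k$. The inequality now forces
$\nu=0$ and equality throughout.
\end{proof}

\section{Splitting off a line}\label{sec:split}

The aim of this section is the following result.

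\begin{thm}\label{thm:split}
If some maximal family has its start variety in $\Ys$, then $X$ is covered by
secant lines. If no maximal family has its start variety in $\Ys$, then the
start and end define a dominant map $Q_2\to Y\times Y$.
\end{thm}

\subsection{A degeneration with a singular node}

\begin{prop}\label{prop:key}
Let $T$ be a very free maximal family whose start variety $V$ has dimension
$2m$. Then one of the following holds.
\begin{enumerate}
\item There is a family $M\subset Q_1$ with start variety $V$ whose ends are
dense in a cone $V'\subset\Ys$, and
\[
\dim M\ge n+1+m+k(V')+\nu(V').
\]
\item $V=Y$, and the map $Q_2\to Y\times Y$ is dominant.
\end{enumerate}
\end{prop}

\subsubsection*{Proof of Proposition~\ref{prop:key}, Step 1: a function of
negative weight}

Let $d$ be the degree of $T$ and let $(w,x)\in V\times Y$ be general. By
Lemma~\ref{lem:maximal}, the fibre of $T$ over $(w,x)$ has a component $N$ of
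dimension
\[
r:=(n+1)(d-1)-m
\]
on which $q_0$ does not vanish identically. In particular $d\ge2$. Let
$Z\subset Q_d\times\C$ be the closure of
\[
\bigl\{(F(cs,t),\,c)\ :\ F\in N,\ c\in\C^*\bigr\}.
\]
It is irreducible of dimension $r+1$. At a point $(F,c)\in Z$, the quasi-map
$F$ has start $c^d\cdot w$ and end $x$. As $x\in\Yr$, the function $q_0$ is
regular on $Z$.

Rescaling $s$ and $c$ together grades the coordinate ring of $Z$ in
non-negative degrees. The same is then true for its normalization. The function
$q_0$ has degree $d-1$. So $q_0/c^d$ is a non-zero rational function of degree
$-1$, and it must have a pole on the normalization of $Z$. Let $\Delta$ be the
image in $Z$ of a polar divisor. It lies in $\{c=0\}$ and has dimension $r$.

\subsubsection*{Proof of Proposition~\ref{prop:key}, Step 2: the polar divisor}

A general member of $\Delta$ has the form $t^jG$ with $j\ge1$, where
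$G\in Q_{d-j}$ has end $x$ and start $z\ne0$. Since $x$ is general,
Proposition~\ref{prop:dim} shows that the quasi-maps of degree $d-j$ with end
$x$ form a set of dimension at most $(n+1)(d-j)$. Thus
\[
(n+1)(d-1)-m\le(n+1)(d-j).
\]
As $m\le n+1$, either $j=1$, or $j=2$ and $V=Y$.

Suppose that $j=1$. By Lemma~\ref{lem:break}, applied with $\varepsilon=c^d$,
there is a quasi-map of degree one from $w$ to $z$. If $z$ were in $\Yr$, the
same lemma would show that $q_0/c^d$ has no pole along $\Delta$. So $z\in\Ys$.

\subsubsection*{Proof of Proposition~\ref{prop:key}, Step 3: the case $j=1$}

Assume that $j=1$ occurs for a dense set of pairs $(w,x)$. Then the set
\[
\bigl\{(H,G)\in Q_1\times Q_{d-1}\ :\ H(1,0)\in V,\
H(0,1)=G(1,0)\in\Ys\setminus0\bigr\}
\]
has an irreducible component $\mathcal P$ which dominates $V\times Y$ by
$(H(1,0),G(0,1))$ and satisfies
\[
\dim\mathcal P\ge r+2m+2n+2=(n+1)(d+1)+m.
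\]
Let $M\subset Q_1$ and $T'\subset Q_{d-1}$ be the closures of its projections.
They are families, $T'$ is dominating, and the start variety $V'$ of $T'$ lies
in $\Ys$. We have
\[
\dim\mathcal P\le\dim M+\dim T'-\dim V',\qquad \dim T'\le(n+1)d+k(V').
\]
Together these inequalities give assertion (1).

\subsubsection*{Proof of Proposition~\ref{prop:key}, Step 4: the case $j=2$}

Otherwise $V=Y$, and $j=2$ for general $(w,x)$. Equality holds in Step~2. So
the quasi-maps $G$ fill an irreducible component $\Delta'$ of
$\{G\in Q_{d-2}:G(0,1)=x\}$. Fix a general $x$. There are only finitely many
such components, so one of them occurs for a Zariski dense set of points $w$.

Let $J\subset Y\times Y$ be the closure of the set of pairs joined by a chain
of total degree two. By Lemma~\ref{lem:break}, $J$ contains $Y\times\{G(1,0)\}$
for all $G\in\Delta'$. The component $\Delta'$ is stable under the connected
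group of substitutions $G(s,t)\mapsto G(as,t+bs)$. So $J$ contains
$Y\times\{G(a,1)\}$ for all $a\ne0$, and hence contains $Y\times\{x\}$. Thus
$J=Y\times Y$. By Lemma~\ref{lem:pairs}, a general pair is not joined by two
quasi-maps of degree one. Assertion (2) follows. \qed

\subsection{Gluing}

\begin{lem}\label{lem:glue}
If a cone $V\subset\Ys$ is the start variety of a maximal family, then it is
the start variety of a very free maximal family.
\end{lem}

\begin{proof}
Let $T$ be the given family, of degree $d$, and let $T_0$ be the family of
Lemma~\ref{lem:T0}, of degree $e$. Let $W\subset\Sing X$ be the image of $V$.
Choose a resolution $\pi:\widetilde X\to X$ which is an isomorphism over $\Xr$
and for which $\pi^{-1}(W)$ is a divisor.

Take general members $F\in T$ and $G\in T_0$ such that $G$ starts at the end of
$F$. They have no base points, and they induce free rational curves on
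$\widetilde X$. Join these curves at their common point, and mark the start of
$F$ and the end of $G$. We obtain an irreducible family $\mathcal B$ of
two-pointed stable maps, with
\[
\dim\mathcal B=(\dim T-2)+(\dim T_0-2)-(2n+1).
\]
Both components are free. The stack of stable maps to $\widetilde X$ is
therefore smooth at these points, and the nodal maps form a smooth divisor
there; see \cite{FP97}.

The condition that the first marked point lie in $\pi^{-1}(W)$ defines a
hypersurface which contains $\mathcal B$. It does not contain the divisor of
nodal maps, since the marked point can be moved. Any component of this
hypersurface that contains $\mathcal B$ thus has dimension greater than
$\dim\mathcal B$, and its general member has an irreducible domain.

Project these curves to $X$, place the marked points at $(1:0)$ and $(0:1)$,
and lift to $Y$. The parametrization and the lift each add one dimension. We
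obtain a family $T'\subset Q_{d+e}$ with start variety $V$ and
\[
\dim T'\ge\dim\mathcal B+3=(n+1)(d+e+1)+k(V).
\]
Degenerating back to $\mathcal B$ shows that $T'$ contains $t^dG$ for general
$G\in T_0$. So $T'$ is very free. It is maximal by
Proposition~\ref{prop:dim}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

Suppose that some maximal family has start variety $V\subset\Ys$, of dimension
$2m$. By Lemma~\ref{lem:glue} we may assume that the family is very free.
Proposition~\ref{prop:key} then gives $M$ and $V'$ as in its first alternative.
Write $k'=k(V')$.

By \eqref{eq:finite}, the tangent space of $M$ at a general point embeds into
the sum of the tangent spaces of $V$ and $V'$. Modulo the kernel of
$d\lambda_V\oplus d\lambda_{V'}$, this sum is a symplectic space of dimension
$2m+2k'$. The image of the tangent space of $M$ has codimension at most
$m+k'-n-1$ in it. Hence $d\alpha_0+d\alpha_1$ has rank at least
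\[
2m+2k'-2(m+k'-n-1)=2n+2
\]
on $M$. By \eqref{eq:form}, this form is the pull-back of $\omega$ under
$F\mapsto F(1,1)$. That map is therefore dominant, and $\dim M\ge2n+2$.

The start and end of a general $F\in M$ are not proportional, for otherwise
\eqref{eq:finite} would give $\dim M\le\dim V+1\le2n+1$. So $F$ parametrizes a
contact line through a general point of $X$ and two distinct points of
$\Sing X$.

Now suppose that no maximal family has its start variety in $\Ys$, and apply
Proposition~\ref{prop:key} to $T_0$. In its first alternative, interchanging
$s$ and $t$ turns $M$ into a dominating family with start variety
$V'\subset\Ys$ and dimension at least $2n+2+k(V')+\nu(V')$. This family is
maximal by Proposition~\ref{prop:dim}, contrary to our assumption. So the
second alternative holds. \qed

\section{Conics in the smooth locus}\label{sec:conics}

Throughout this section we make the following assumption.

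\begin{assumption}\label{ass}
No maximal family has its start variety in $\Ys$.
\end{assumption}

\begin{thm}\label{thm:quotient}
Under Assumption~\ref{ass}, the variety $X$ has property (2) of
Theorem~\ref{thm:main}.
\end{thm}

\subsection{Setup}

We say that a quasi-map is \emph{regular} if it sends $\C^2\setminus0$ into
$\Yr$.

\begin{lem}\label{lem:regular}
A dominating family $T$ of degree $d$ and dimension $(n+1)(d+2)$ is stable
under $\GL_2$, and its general member is regular.
\end{lem}

\begin{proof}
Stability follows from Proposition~\ref{prop:dim}, applied to $\GL_2\cdot T$.
Thus $T$ is maximal with start variety $Y$, and its general member has no base
points.

Suppose that the general curve meets $\Sing X$. Moving an intersection point to
$(1:0)$ gives a dominating family of dimension at least $\dim T-1$ with start
variety $V\subset\Ys$. Proposition~\ref{prop:dim} yields $k(V)\ge n$. Since
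$\dim V\le2n$, this family is maximal, contrary to Assumption~\ref{ass}.
\end{proof}

\begin{lem}\label{lem:regularpairs}
In Lemma~\ref{lem:pairs}, the families $T_1$ and $T_2$ have dimension $3n+3$.
The ends of those pairs in $\mathcal L$ whose members are not both regular lie
in a subset of codimension at least two in $Y\times Y$.
\end{lem}

\begin{proof}
Let $V$ be the start variety of $T_i$, of dimension $2m$. By
Assumption~\ref{ass}, a general point of $V$ lies in $\Yr$. The members of $T_i$
that start at this point form a set of dimension $2n+2-m$, so $m=n+1$ by
Lemma~\ref{lem:isotropic}. This proves the first assertion. By
Lemma~\ref{lem:regular}, the general pair in any $\mathcal C$ as in
Lemma~\ref{lem:pairs} is regular. The non-regular pairs form a closed
torus-stable subset of $\mathcal L$, and the second assertion follows.
\end{proof}

By Theorem~\ref{thm:split}, there is an irreducible component $\M\subset Q_2$
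that dominates $Y\times Y$. It has dimension $4n+4$ by
Proposition~\ref{prop:dim}. So it is generically finite over $Y\times Y$, and
Lemma~\ref{lem:regular} applies to it. For $F\in\M$ write
\[
y=F(1,0),\qquad x=F(0,1),\qquad h=\partial_sF(0,1),\qquad \rho=q_0=-\lambda(h).
\]
The bundle $\E$ of a general member is ample of degree $2n+2$, hence isomorphic
to $\O(1)^{\oplus2n+2}$. Its sections have arbitrary $1$-jets at $(0:1)$. So
the pairs $(x,h)$ are dense in the tangent bundle of $\Yr$, and $\rho\not\equiv0$.

A substitution in $\GL_2$ multiplies $\rho$ by its determinant. Thus $\rho^2$
is an algebraic function of $(y,x)$ which is symmetric and homogeneous of
degree one in each variable. If $y$ is held fixed, \eqref{eq:dt} gives
$\alpha_1=d\rho$, and \eqref{eq:ds} gives $\alpha_1+d\rho=\omega(h,dx)$.
Therefore
\begin{equation}\label{eq:hamilton}
2\,d_x\rho=\omega(h,\cdot),\qquad d_x(\rho^2)=\omega(\rho h,\cdot).
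\end{equation}

\subsection{Regularity}

Let $\mathcal W$ be the normalization of $Y\times Y$ in the function field of
$\M$. We call a prime divisor of $\mathcal W$ \emph{polar} if the rational map
$F:\mathcal W\dashrightarrow Q_2$ has a pole along it.

\begin{claim}\label{claim:regular}
The vector $\rho h$ and the function $\rho^2$ are regular on the part of
$\mathcal W$ over $\Yr\times\Yr$. If there is no polar divisor, then $h$ is
regular there too. Every polar divisor dominates both factors of $Y\times Y$.
\end{claim}

\begin{proof}
Since $\mathcal W$ is normal and $\rho^2=-\lambda(\rho h)$, it suffices to bound
$\rho h$ near a general point of each polar divisor. Let such a point lie over
$(y,x)$, and approach it by a sequence $F_i\in\M$, which is unbounded in $Q_2$.

Rescaling $s$ acts with positive weight on all coordinates except those of the
end. After passing to a subsequence, we can thus choose $c_i\to0$ such that
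$F_i(c_is,t)$ has a limit different from $t^2x$. The starts of these quasi-maps
are $c_i^2\cdot y_i$, with $y_i\to y$. So the limit is $tG$, where $G\in Q_1$
has end $x$ and start $z\ne0$.

By Lemma~\ref{lem:break}, $(y,x)$ is the pair of ends of an element of
$\mathcal L$ with node $z$. Lemma~\ref{lem:pairs} now gives the last assertion
of the claim. By Lemma~\ref{lem:regularpairs}, both members of the pair are
regular, and in particular $z\in\Yr$.

The rescaling multiplies both $h$ and $\rho$ by $c_i$. Convergence gives
$c_ih=O(1)$, and Lemma~\ref{lem:break} gives $c_i\rho=O(c_i^2)$ along a
subsequence. So $\rho h$ stays bounded.
\end{proof}

\subsection{Descent}

\begin{claim}\label{claim:descent}
The algebraic function $\rho^2$ on $Y\times Y$ is unbranched in codimension
one.
\end{claim}

\begin{proof}
Assume the contrary. By symmetry and homogeneity, for general $y$ the function
$\sigma=\rho^2(y,\cdot)$ is branched along the cone $\widehat E$ over a prime
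divisor $E\subset X$.

We first show that the general conic of $\M$ meets $E$. By
Claim~\ref{claim:regular}, no divisor of $\mathcal W$ over $Y\times\widehat E$
is polar. So $\M$ contains a divisor whose general member ends in $\widehat E$
but does not start there. This divisor is not stable under $\GL_2$, and its
translates are therefore dense in $\M$. Hence the regular members of $\M$ have
positive intersection number with $E$.

We now choose a test curve. If there is no polar divisor, let $H\in\M$ be
general and put $\tau=\rho(y,H(s,t))$.

If there is a polar divisor, the proof of Claim~\ref{claim:regular} shows that
conics degenerate inside $\Xr$ to a sum of two lines. These lie in dominating
families of dimension $3n+3$, by Lemma~\ref{lem:regularpairs}. One of the two
lines has positive intersection number with $E$. Let $H$ be a general member of
its family, and put $\tau=\sigma(H(s,t))$.

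In both cases $H$ is a general free curve in $\Xr$. It meets $E$ transversally,
at general points of $E$; see \cite[II.3.5, II.3.7]{Kol96}. Distinct branches
of $\sigma$ remain distinct along it. Some branch of $\tau$ therefore has
non-trivial monodromy.

On the other hand, $\tau$ is homogeneous of degree one on $\C^2$. By
\eqref{eq:hamilton} and Claim~\ref{claim:regular}, its partial derivatives are
locally bounded on $\C^2\setminus0$. They are bounded algebraic functions on
$\P^1$, so each of their branches is constant. Every branch of $\tau$ is thus a
linear form. This is a contradiction.
\end{proof}

By purity, $\rho^2$ becomes single-valued on a finite \'etale cover of
$\Xr\times\Xr$. A subgroup of finite index in $\pi_1(\Xr)\times\pi_1(\Xr)$
contains the square of a normal subgroup of finite index in $\pi_1(\Xr)$. So
there is a finite Galois cover $X'\to X$, with $X'$ normal and \'etale over
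$\Xr$, such that all branches of $\rho^2$ are single-valued on $X'\times X'$.

Let $R'$ and $Y'$ be defined by the pull-back of $L$ to $X'$. The regular
conics lift to $Y'$, and we choose an irreducible family $\M'$ of lifts that
dominates $\M$. It is stable under $\GL_2$. On it,
\[
\rho^2=\kappa(y,x)
\]
for a non-zero symmetric tensor $\kappa\in R'_1\otimes R'_1$, by
Claim~\ref{claim:regular} and normality.

\subsection{Proof of Theorem~\ref{thm:quotient}}

It remains to show that $X'$ is an adjoint variety. We use the moment map, as
in \cite{Bea98}. For $\varphi\in R'$, define a vector field by
$\omega(\xi_\varphi,\cdot)=d\varphi$. The bracket
$[\varphi,\psi]=\xi_\varphi(\psi)$ makes $\g=R'_1$ a Lie algebra, which acts on
each $R'_k$. Put $s_y=\kappa(y,\cdot)\in\g$.

\subsubsection*{Step 1: $\g$ is simple}

Let $F\in\M'$ be general, with start $y$ and end $x$. Applying
\eqref{eq:hamilton} to the quasi-maps $F(s+at,t)$ gives
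\[
\xi_{s_y}\bigl(F(a,1)\bigr)=\rho\,\partial_sF(a,1).
\]
For $\varphi\in\g$, the function $\varphi(F(a,1))$ is a quadratic polynomial in
$a$ with leading coefficient $\varphi(y)$. Hence
$(\xi_{s_y}^2\varphi)(x)=2\rho^2\varphi(y)$, that is,
\begin{equation}\label{eq:extremal}
(\ad s_y)^2\varphi=2\varphi(y)\,s_y .
\end{equation}
By \eqref{eq:extremal} and the symmetry of $\kappa$, the elements $e=s_y$ and
$f=-s_x/\kappa(y,x)$ generate an $\mathfrak{sl}_2$-triple. Since
$(\ad e)^2\g=\C e$, the eigenvalues of $\ad[e,f]$ lie between $-2$ and $2$, and
the extreme eigenspaces are $\C f$ and $\C e$.

Let $B$ be the Killing form of $\g$. The linear forms $B(e,\cdot)$ and
$\varphi\mapsto\varphi(y)$ vanish on all eigenspaces except $\C f$, and neither
vanishes on $f$. So they are proportional. An element of the kernel of $B$ thus
vanishes at a general point of $Y'$, and is zero. Hence $\g$ is semisimple.

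Identify $\g^\vee$ with $\g$ by $B$. The moment map $\mu:Y'\to\g^\vee$ then
sends $y$ to a non-zero multiple of $e$. As $e$ spans the top piece of a
grading of $\g$, it is a highest root vector of a simple ideal. The image of
$\mu$ is irreducible and spans $\g^\vee$. So $\g$ is simple, and $\mu(Y')$ lies
in the closure of the minimal nilpotent orbit $O$.

\subsubsection*{Step 2: $\mu$ identifies $X'$ with $X_\g$}

For general $x$, the vectors $\xi_{s_y}(x)=-\lambda(h)h$ span the tangent space
of $Y'$. So the simply connected group of $\g$ has an open orbit $U\subset Y'$.
On $U$ the map $\mu$ is an immersion, and $U\to O$ is a finite \'etale cover.

The boundary of $O$ is a point and has codimension at least two. Hence $\O(U)$
is a finite module over $\O(\overline O)$, and so is its subring $R'$. Thus
$\mu$ is finite and $\mu^{-1}(0)=\{0\}$. Every orbit in $Y'\setminus0$ then
maps onto $O$ and is open, so $Y'\setminus0=U$. The induced map $X'\to X_\g$ is
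finite and \'etale. It is an isomorphism because $X_\g$ is simply connected,
and it respects the contact structures because $\mu$ is a Poisson map. \qed

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

If Assumption~\ref{ass} fails, then $X$ is covered by secant lines, by
Theorem~\ref{thm:split}. If it holds, Theorem~\ref{thm:quotient} applies. \qed

\subsection{Proof of Theorem~\ref{thm:bound}}

We go through the two cases of Theorem~\ref{thm:main}.

\subsubsection*{Secant lines}

Parametrize the secant lines so that their start and end lie in $\Ys$. We
obtain a family $M\subset Q_1$ on which $F\mapsto F(1,1)$ is dominant. By
\eqref{eq:finite},
\[
2n+2\le\dim M\le2\dim\Ys=2\dim\Sing X+2.
\]
So $\dim\Sing X\ge n$. If equality holds, $M$ maps onto a product of two
$(n+1)$-dimensional components of $\Ys$. This is assertion (2).

\subsubsection*{Quotients}

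Let $X=X_\g/\Gamma$. If $\Gamma$ is trivial there is nothing to prove, so let
$\gamma\in\Gamma$ have prime order $p$. We view $\gamma$ as an automorphism of
$\g$. Its fixed points on $X_\g$ lie over $\Sing X$. Since the contact line
bundle descends to $X$,
\begin{equation}\label{eq:eigen}
\text{every eigenvector of $\gamma$ in $O$ has eigenvalue $1$.}
\end{equation}
Such automorphisms occur in the theory of shared orbits \cite{BK94}. We only
need to bound their fixed loci.

Suppose first that $\g=\mathfrak{sp}(A)$, so that $X_\g=\P(A)$ and
$\dim A=2n+2$. By \eqref{eq:eigen}, $\gamma$ comes from an involution of $A$,
with eigenspaces $A_+$ and $A_-$. Its fixed locus $\P(A_+)\sqcup\P(A_-)$ has
dimension at least $n$. If $\dim\Sing X=n$, both components have dimension $n$.
The projective lines joining them have degree two with respect to the contact
line bundle, and $\gamma$ acts non-trivially on each. Their images are contact
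lines in $X$, and assertion (2) follows.

Now let $\g$ be of any other type. By \cite[Thm.~7.5]{Ste68}, $\gamma$
preserves a Borel subalgebra and a Cartan subalgebra in it. It therefore fixes
the highest root line, and by \eqref{eq:eigen} the highest root vector $e$. Let
$\g_1$ be the $2n$-dimensional piece of degree one in the grading defined by
the highest coroot. The fixed locus of $\gamma$ has dimension
$1+\dim\g_1^\gamma$ at $[e]$.

The automorphism $\gamma$ permutes the root spaces in $\g_1$. Each orbit of
length $p$ contributes one invariant vector. By \eqref{eq:eigen}, so does each
fixed long root. There are three cases.
\begin{itemize}
\item If $\gamma$ is inner, all roots are fixed. The long roots make up all of
$\g_1$ in the simply laced types, $4l-8$ of its $4l-6$ roots in type $B_l$ with
$l\ge3$, eight of fourteen in type $F_4$, and two of four in type $G_2$.
\item If $\gamma$ is outer and $p=2$, all roots are long and all orbits have
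length at most two.
\item If $\gamma$ is outer and $p=3$, then $\g$ has type $D_4$, and the eight
roots in $\g_1$ form four orbits.
\end{itemize}
In each case $\dim\g_1^\gamma\ge n$, so $\dim\Sing X\ge n+1$. This completes
the proof. \qed

\subsection{Proof of Corollary~\ref{cor:cone}}

By Theorem~\ref{thm:bound}, $X=X_\g$. The hypotheses exclude types $A$ and $C$.
Contact lines are ordinary lines in $\P(\g)$, and those through a given point
are parametrized by the subadjoint variety, which is smooth and irreducible
\cite{LM07}. \qed

\begin{thebibliography}{HLW26b}

\bibitem[Bea98]{Bea98}
A.~Beauville, \emph{Fano contact manifolds and nilpotent orbits}, Comment.
Math. Helv. \textbf{73} (1998), 566--583.

\bibitem[BK94]{BK94}
R.~Brylinski and B.~Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian
group actions}, J. Amer. Math. Soc. \textbf{7} (1994), 269--298.

\bibitem[Buc10]{Buc10}
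J.~Buczy\'nski, \emph{Duality and integrability on contact Fano manifolds},
Doc. Math. \textbf{15} (2010), 821--841.

\bibitem[CF02]{CF02}
F.~Campana and H.~Flenner, \emph{Contact singularities}, Manuscripta Math.
\textbf{108} (2002), 529--541.

\bibitem[FP97]{FP97}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum
cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part~2 (1997), 45--96.

\bibitem[Fu26]{Fu26}
B.~Fu, \emph{The classification of Fano contact manifolds revisited},
arXiv:2611.01423.

\bibitem[HLW26a]{HLW26a}
Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational curves and the
LeBrun--Salamon conjecture}, arXiv:2610.10410.

\bibitem[HLW26b]{HLW26b}
Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational curves and the homogeneity
of contact Fano manifolds}, arXiv:2610.38736.

\bibitem[Hwa07]{Hwa07}
J.-M.~Hwang, \emph{Deformation of holomorphic maps onto Fano manifolds of
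second and fourth Betti numbers 1}, Ann. Inst. Fourier \textbf{57} (2007),
815--823.

\bibitem[JLR26]{JLR26}
E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Finding large families of rational
curves through Bend-and-Break}, arXiv:2608.27696.

\bibitem[Kal06]{Kal06}
D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view},
J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[Keb01]{Keb01}
S.~Kebekus, \emph{Lines on contact manifolds}, J. Reine Angew. Math.
\textbf{539} (2001), 167--177.

\bibitem[Keb05]{Keb05}
S.~Kebekus, \emph{Lines on complex contact manifolds IIb}, arXiv:math/0306260;
published as \emph{Lines on complex contact manifolds, II}, Compos. Math.
\textbf{141} (2005), 227--252.

\bibitem[Keb13]{Keb13}
S.~Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv.
Math. \textbf{245} (2013), 78--112.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

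\bibitem[Kwo26]{Kwo26}
M.~Kwon, \emph{Legendrian families of lines on nilpotent orbit closures},
arXiv:2609.05003.

\bibitem[LM07]{LM07}
J.~M.~Landsberg and L.~Manivel, \emph{Legendrian varieties}, Asian J. Math.
\textbf{11} (2007), 341--359.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture},
preprint, September 2026, github.com/openai/math.

\bibitem[\'Smi22]{Smi22}
R.~\'Smiech, \emph{Singular contact varieties}, arXiv:2212.07930.

\bibitem[Ste68]{Ste68}
R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math.
Soc. \textbf{80} (1968).

\bibitem[Wi\'s00]{Wis00}
J.~A.~Wi\'sniewski, \emph{Lines and conics on Fano contact manifolds},
preprint, 2000.

\bibitem[Xu26]{Xu26}
Z.~Xu, \emph{Free rational curves on singular Fano varieties},
arXiv:2611.30137.

\end{thebibliography}

\end{document}
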